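\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Gradient-dependent nonlinearities and measurable coefficients]{The sharp range of the Harnack inequality and the Liouville theorem for elliptic equations with a gradient-dependent nonlinearity and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\dv\A(x,u,\nabla u)=\B(x,u,\nabla u)$ in a domain of $\R^N$. Here $\A$ has the growth of the $p$-Laplacian, $\B$ is comparable to $u^q|\nabla u|^m$ with $m,q\geq0$ and $m+q>p-1$, and no continuity in $x$ is assumed. For $m\leq p$, we prove a Harnack inequality, together with oscillation and gradient bounds, with constants independent of the solution. In particular, non-negative entire solutions are constant. For $p\leq N$ this range is optimal: for every $m>p$ we construct a smooth metric $g$ on $\R^N$, uniformly equivalent to the Euclidean metric, for which $\Delta_{p,g}u=u^q|\nabla u|_g^m$ has a non-constant positive solution. If the principal part is the $p$-Laplacian, then the Harnack inequality holds for all $m$, although the pointwise gradient bound can fail when $m>p$.
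\end{abstract}

\maketitle

\section{Introduction and main results}

Local bounds that hold for all solutions of an equation, with a constant independent of the solution, lie behind most Liouville theorems and the analysis of isolated singularities. When the nonlinearity grows superlinearly in the gradient, such bounds are usually found by differentiating the equation. This leaves open whether they depend on the smoothness of the terms in the equation or, as in the theory of De Giorgi, Moser and Serrin, only on their size.

In this paper we answer this question for the equation
\begin{equation}\label{eq}
\dv\A(x,u,\nabla u)=\B(x,u,\nabla u)\quad\text{in }\Omega,
\end{equation}
whose model is $\Delta_pu=u^q|\nabla u|^m$. Here $\Omega\subseteq\R^N$ is a domain, $N\geq2$, and $\A,\B$ are Carath\'eodory functions such that, for some $\Lambda\geq1$,
\begin{equation}\label{str}
\begin{gathered}
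\A(x,t,\xi)\cdot\xi\geq\Lambda^{-1}|\xi|^p,\qquad|\A(x,t,\xi)|\leq\Lambda|\xi|^{p-1},\\
\Lambda^{-1}t^q|\xi|^m\leq\B(x,t,\xi)\leq\Lambda t^q|\xi|^m.
\end{gathered}
\end{equation}
We assume throughout that
\begin{equation}\label{par}
1<p<\infty,\qquad m,q\in[0,\infty),\qquad k:=m+q-p+1>0,
\end{equation}
and we set
\[
\theta:=m-p+1,\qquad\gamma:=(m-p)/k.
\]

By a solution of \eqref{eq} we mean a distributional solution $u\in W^{1,p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$. Solutions are non-negative, except that they may change sign when $q=0$. If $m>p$, we also require $u$ to be locally Lipschitz. Some such requirement is needed, since for $m>p$ and $p\leq N$ a multiple of $|x|^\gamma$ solves the model equation in the sense of distributions.

Our main result is the following.

\begin{theorem}\label{thm1}
Let \eqref{str} and \eqref{par} hold with $m\leq p$. There exists $C=C(N,p,m,q,\Lambda)$ such that every non-negative solution $u$ of \eqref{eq} satisfies
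\begin{equation}\label{har}
\sup_{B_R(x_0)}u\leq C\inf_{B_R(x_0)}u
\end{equation}
and
\begin{equation}\label{est}
\osc_{B_R(x_0)}u+R\left(R^{-N}\int_{B_R(x_0)}|\nabla u|^p\,dx\right)^{1/p}\leq CR^{\gamma}
\end{equation}
whenever $B_{2R}(x_0)\subseteq\Omega$. If $q=0$, then \eqref{est} also holds for solutions that change sign. If $\Omega=\R^N$, then every solution is constant.
\end{theorem}

The restriction $m\leq p$ cannot be relaxed, even for smooth coefficients and smooth solutions.

\begin{theorem}\label{thm2}
Let \eqref{par} hold with $p\leq N$ and $m>p$. There exist a smooth, symmetric, bounded and uniformly elliptic matrix field $A$ on $\R^N$ and a function $u\in C^\infty(\R^N)$ with $u>0$ and $\inf u=0$ such that
\[
\dv\left(|\nabla u|^{p-2}A(x)\nabla u\right)=u^q|\nabla u|^m\quad\text{in }\R^N.
\]
The same function solves $\Delta_{p,g}u=u^q|\nabla u|_g^m$ for a smooth Riemannian metric $g$ that is uniformly equivalent to the Euclidean metric. If $p=2$ and $N\geq4$, then $u$ can be taken bounded.
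\end{theorem}

Thus, for $p\leq N$, the Harnack inequality and the Liouville theorem are consequences of \eqref{str} \emph{if and only if} $m\leq p$. In the same way, the Liouville property of the model equation on $\R^N$ survives every bi-Lipschitz change of metric if and only if $m\leq p$. Our third result shows that the failure of \eqref{har} is caused by the principal part. A rough coefficient in $\B$ alone can destroy the gradient bound, but not the Harnack inequality.

\begin{theorem}\label{thm3}
Let \eqref{str} and \eqref{par} hold with $m>p$ and $\A(x,t,\xi)=|\xi|^{p-2}\xi$.
\begin{enumerate}
\item[(i)] Non-negative solutions of \eqref{eq} satisfy \eqref{har} with $C=C(N,p,m,q,\Lambda)$. They are constant if $\Omega=\R^N$.
\item[(ii)] Let $p=2$ and $N\geq3$. There is a smooth function $b$, lying between two positive constants, such that $\Delta u=b(x)|\nabla u|^m$ has a non-constant smooth solution in $\R^N$. Moreover, for each $q\geq0$ and a suitable $\Lambda$, there is no bound for $|\nabla u(0)|$ valid for all $\B$ as in \eqref{str} and all positive solutions in $B_1(0)$.
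\end{enumerate}
\end{theorem}

We now review earlier work. Using Bernstein's method, Lions \cite{Li} proved a universal gradient bound for $\Delta u=|\nabla u|^m$ with $m>1$, and deduced that all entire solutions are constant. This was extended to the $p$-Laplacian, also on manifolds with a lower Ricci bound, by Bidaut-V\'eron, Garc\'{\i}a-Huidobro and V\'eron \cite{BGV}, and to a weighted equation by Nguyen \cite{Ng}. Our starting point is the paper of Ching and C\^{\i}rstea \cite{CC}. They proved gradient bounds and a Liouville theorem for
\begin{equation}\label{cc}
\dv\left(|x|^\sigma|\nabla u|^{p-2}\nabla u\right)=|x|^{-\tau}u^q|\nabla u|^m
\end{equation}
with no upper bound on $m$. All of these proofs differentiate the equation. Continuous coefficients can be reached from the model case by blow-up, as in \cite{CV}, but this is of no help for measurable ones.

For general operators, the Harnack inequalities of Serrin \cite{Se} and Trudinger \cite{Tr} apply to \eqref{eq} when $m\leq p$, but with a constant depending on $\sup u$. Liouville theorems under structure conditions were obtained by Mitidieri and Pohozaev \cite{MP} and by Farina and Serrin \cite{FS}. Their methods use only the lower bound on $\B$. Such methods cannot treat the range $p<N$, $m>N(p-1)/(N-1)$, because the inequality $\Delta_pu\geq u^q|\nabla u|^m$ then has bounded non-constant solutions. (Take $u$ radial with $u(0)=1$ and $(u')^{p-1}=\eps r(1+r^2)^{-s/2}$, where $s<N$ is close to $N$ and $\eps$ is small.) Two cases of Theorem~\ref{thm1} follow readily from the classical theory: $m=0$, through the Keller--Osserman bound, and $m=p$, $q=0$, through exponentials of $u$. As far as we know, the Liouville theorem under \eqref{str} is new for $N(p-1)/(N-1)<m<p$, already for $\dv(A(x)\nabla u)=|\nabla u|^m$. For $m>p$, subsolutions satisfy a universal H\"older estimate, due to Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} and, in divergence form, to Dall'Aglio and Porretta \cite{DP}. Theorem~\ref{thm2} shows that no Harnack inequality accompanies it.

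We next outline the proofs. In Theorem~\ref{thm1} the two bounds on $\B$ play different roles. The lower bound forces a power $U$ of $u$ to be close to its supremum on most of each ball (Lemma~\ref{conc}). So $U$ can be very low only on thin sets. The upper bound implies that near any point of such a set there is a point where $U$ is lower by a definite amount (Lemma~\ref{desc}). Repeating this, we descend along a chain of points. When $m\leq p$, the total length of the chain is finite while the total descent is infinite, which is impossible.

Theorem~\ref{thm2} exploits the fact, going back to Meyers \cite{Me}, that ellipticity alone gives no $L^m$ control of the gradient for a fixed $m>p$. By concentrating the gradient on very small scales, we can make the average of $u^q|\nabla u|^m$ as large as we wish, while hardly changing $u$. In this way any strict subsolution without critical points is turned into a solution. The iteration used to concentrate the gradient is modelled on the staircase laminates of Faraco \cite{Fa}. The ellipticity constant of our example depends on $m$, and we do not determine the largest admissible $m$ for a prescribed $\Lambda$.

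\medskip
{\bf Structure of the paper.} Section~\ref{s2} contains the proof of Theorem~\ref{thm1}. It ends with Corollary~\ref{cor}, which extends the gradient estimates of \cite{CC} to measurable coefficients for $m\leq p$. Theorems~\ref{thm2} and \ref{thm3} are proved in Section~\ref{s3}. The classical results that we quote and four technical lemmas are collected in Section~\ref{s4}.

\section{Proof of the main result}\label{s2}

We write $B_r=B_r(0)$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $N,p,m,q,\Lambda$. A measurable vector field $V$ is called a \emph{flux} for $w$ if, for some constant $\Lambda'$,
\[
V\cdot\nabla w\geq|\nabla w|^p/\Lambda'\quad\text{and}\quad|V|\leq\Lambda'|\nabla w|^{p-1}\quad\text{a.e.}
\]
If $u$ solves \eqref{eq}, then $V=\A(x,u,\nabla u)$ is a flux for $u$. The function $w(y)=u(x_0+ry)/t$ has the flux $V_w(y)=(r/t)^{p-1}V(x_0+ry)$, and
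\begin{equation}\label{scal}
\Lambda^{-1}t^kr^{p-m}w^q|\nabla w|^m\leq\dv V_w\leq\Lambda t^kr^{p-m}w^q|\nabla w|^m.
\end{equation}
In particular, \eqref{str} is preserved when $t=r^\gamma$. Solutions are continuous by Lemma~\ref{class}(iii).

Our first lemma will be applied to powers of $u$, which satisfy its hypothesis by Lemma~\ref{pow}.

\begin{lemma}\label{conc}
Let $\mu>p-1$ and $\omega(r):=r^{(\mu-p)/(\mu-p+1)}$. Let $U\in W^{1,\max\{p,\mu\}}(B_{4r}(x))$ be bounded and continuous, with a flux $V$ such that $\dv V\geq c_1|\nabla U|^\mu$, where $c_1>0$. Then
\begin{equation}\label{mor}
r^{-N}\int_{B_r(x)}|\nabla U|^\mu\leq C\left(\frac{\omega(r)}r\right)^\mu,
\end{equation}
and for every $K>0$,
\begin{equation}\label{weak}
\Big|\Big\{y\in B_r(x):U(y)\leq\sup_{B_r(x)}U-K\omega(r)\Big\}\Big|\leq CK^{1-p}|B_r|.
\end{equation}
Here $C$ depends only on $N,p,\mu,c_1$ and $\Lambda'$.
\end{lemma}

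\begin{proof}
Replacing $U$ by $U(x+r\,\cdot)/\omega(r)$, we may take $x=0$ and $r=1$. Let $\phi\in C_c^\infty(B_4)$ be a cut-off function equal to $1$ on $B_3$, and let $s=\mu/(\mu-p+1)$. Testing with $\phi^s$, we get
\[
c_1\int\phi^s|\nabla U|^\mu\leq C\int\phi^{s-1}|\nabla\phi|\,|\nabla U|^{p-1}.
\]
Since $(s-1)\mu=s(p-1)$, Young's inequality gives $\int_{B_3}|\nabla U|^\mu\leq C$. This proves \eqref{mor} and also that $\int_{B_3}|\nabla U|^{p-1}\leq C$.

For $t\in\R$ and $K>0$, let $T=\min\{(U-t)_+,K\}$. We test the inequality $\dv V\geq0$ with $T\phi$, where now $\phi\in C_c^\infty(B_3)$ equals $1$ on $B_2$. This yields
\[
\int_{B_2}|\nabla T|^p\leq CK\int_{B_3}|\nabla U|^{p-1}\leq CK.
\]
Let $t_0$ be a median of $U$ on $B_2$. For $t=t_0$, the function $T$ vanishes on at least half of $B_2$. For $t=t_0-K$, so does $K-T$. Poincar\'e's inequality therefore gives
\begin{equation}\label{med}
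|\{y\in B_2:|U(y)-t_0|\geq K\}|\leq CK^{1-p}\quad\text{for all }K>0.
\end{equation}
Hence $\int_{B_2}|U-t_0|^{(p-1)/2}\leq C$, and Lemma~\ref{class}(i) shows that $\sup_{B_1}U\leq t_0+C_1$. For $K\geq2C_1$, \eqref{weak} follows from \eqref{med} with $K/2$ in place of $K$. For smaller $K$ it is trivial.
\end{proof}

The upper bound on $\B$ enters through the next lemma.

\begin{lemma}\label{desc}
Let $p-1<m\leq p$, let $u$ solve \eqref{eq}, and set $U=u^{k/\theta}$ and $\omega(r)=r^{(m-p)/\theta}$. Suppose that $\overline{B_{2r}(x)}\subset\Omega$ and that $U\geq U(x)+\omega(r)$ on at least half of $B_r(x)$. Then
\[
\min_{\overline{B_{2r}(x)}}U\leq U(x)-c_0\,\omega(r),\quad\text{where }c_0=c_0(N,p,m,q,\Lambda)>0.
\]
\end{lemma}

\begin{proof}
By \eqref{scal} we may take $x=0$ and $r=1$. Let $a=k/\theta=1+q/\theta$ and $I=\min_{\overline{B_2}}u$. Define $\delta>0$ by $(I+\delta)^a-I^a=1$. Then $(I+\delta)^{a-1}\delta\leq1$, that is, $(I+\delta)^q\delta^\theta\leq1$. (If $q=0$, then $a=\delta=1$ and the sign of $I$ plays no role.)

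The function $w=\min\{(u-I)/\delta,1\}$ has the flux $W=\delta^{1-p}V\chi_{\{u<I+\delta\}}$. We test \eqref{eq} with $\phi\min\{(I+\delta-u)_+/\eps,1\}$, where $\phi\geq0$, and let $\eps\to0$. The term in which the second factor is differentiated has a favourable sign. We obtain
\[
\dv W\leq\Lambda(I+\delta)^q\delta^\theta|\nabla w|^m\leq\Lambda\left(|\nabla w|^p+|\nabla w|^{p-1}\right)\quad\text{in }B_2.
\]
Since $U(0)\geq I^a$, we have $w=1$ on at least half of $B_1$. By Lemma~\ref{class}(ii), $w(0)\geq c$ for some $c\in(0,1)$. Thus
\[
U(0)-I^a\geq(I+c\delta)^a-I^a\geq c^a\left((I+\delta)^a-I^a\right)=c^a.\qedhere
\]
\end{proof}

We can now prove the key estimate.

\begin{proposition}\label{key}
Let $m\leq p$ and let $u$ solve \eqref{eq} in $B_{20}$. Set $M=\sup_{B_1}u_+$. Let $\nu=q/\theta$ if $\theta>0$, and $\nu=q$ if $\theta\leq0$. Then
\begin{equation}\label{osc}
\osc_{B_1}u\leq C_0(1+M)^{-\nu},\quad\text{where }C_0=C_0(N,p,m,q,\Lambda).
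\end{equation}
\end{proposition}

\begin{proof}
\emph{Case 1: $p-1<m\leq p$.} Let $U$ and $\omega$ be as in Lemma~\ref{desc}. By Lemma~\ref{pow}(i), Lemma~\ref{conc} applies to $U$ with $\mu=m$. Fix $K$ so that the right-hand side of \eqref{weak} is less than $2^{-N}|B_r|$. For $j\geq0$, we define
\[
S=\sup_{B_2}U,\qquad r_j=2^{2-j},\qquad\omega_j=\omega(r_j),\qquad T_j=(K+1)\sum_{i=0}^j\omega_i.
\]
The ratio $\omega_{j+1}/\omega_j=2^{(p-m)/\theta}$ is constant and at least $1$. In particular, $T_j\to\infty$.

Let $x\in B_2$. We have $B_2\subset B_{r_0}(x)$. By \eqref{weak} and the choice of $K$,
\[
\sup_{B_{r_{j+1}}(x)}U\geq\sup_{B_{r_j}(x)}U-K\omega_j\quad\text{for all }j\geq0.
\]
Summing these inequalities and using \eqref{weak} once more, we find that $U>S-K\sum_{i=0}^j\omega_i$ on more than half of $B_{r_j}(x)$. Together with Lemma~\ref{desc}, this gives the following statement:
\begin{equation}\label{step}
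\begin{gathered}
\text{if $x\in B_2$ and $U(x)\leq S-T_j$, then there exists $x'$ with}\\
|x'-x|\leq2r_j\quad\text{and}\quad U(x')\leq U(x)-c_0\omega_j.
\end{gathered}
\end{equation}
Choose an integer $n$, independent of $j$, such that $nc_0\omega_j\geq(K+1)\omega_{j+1}$. Then choose $J$ with $2n\sum_{j\geq J}r_j<1$.

Suppose that $U(x)\leq S-T_J$ for some $x\in B_1$. Applying \eqref{step} $n$ times with $j=J$, we reach a point where $U\leq S-T_{J+1}$. We then apply \eqref{step} $n$ times with $j=J+1$, and so on. By the choice of $J$, all these points lie in $B_2$. Hence $\inf_{B_2}U=-\infty$, contrary to the local boundedness of $u$.

We conclude that $\osc_{B_1}U\leq T_J$. If $q=0$, this is \eqref{osc}. If $q>0$, then \eqref{osc} follows from the inequality $t^a-s^a\geq t^{a-1}(t-s)\geq(t-s)^a$ for $0\leq s\leq t$, with $a=1+q/\theta$.

\emph{Case 2: $m\leq p-1$.} Let $M_2=\sup_{B_2}u$. It suffices to show that $u>M_2-M_2^{-q}$ in $B_1$ when $M_2$ exceeds a constant depending only on $N,p,m,q,\Lambda$. Suppose that $u(x)\leq M_2-M_2^{-q}$ for some $x\in B_1$. Let $r=M_2^{-k/(p-m)}$, which we may assume is at most $1/2$. By \eqref{scal}, Lemma~\ref{class}(iii) applies to $u(x+r\,\cdot)/M_2$, and so
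\[
|u(y)-u(x)|\leq CM_2\left(|y-x|/r\right)^\alpha\quad\text{for }y\in B_r(x).
\]
Thus $u\leq M_2-M_2^{-q}/2$ on a ball in $B_2$ of radius $cM_2^{-\beta}$, where $\beta=k/(p-m)+(q+1)/\alpha$. Fix $a\geq p/(p-1)$ such that $(a-1-q)(p-1)>N\beta$. On that ball we have $u^a\leq M_2^a-M_2^{a-1-q}/2$. By Lemma~\ref{pow}(ii), we can apply \eqref{weak} to $U=u^a$ on $B_2$, obtaining
\[
M_2^{-N\beta}\leq CM_2^{-(a-1-q)(p-1)}.
\]
This is false for large $M_2$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm1} completed.} Let $u$ be a solution in $B_{20}$. By \eqref{osc}, $\osc_{B_1}u\leq C_0$. We test $\dv V\geq0$ with $(u-\inf_{B_1}u)\phi^p$, where $\phi$ is a cut-off function in $B_1$, and obtain
\[
\int_{B_{1/2}}|\nabla u|^p\leq C\Big(\osc_{B_1}u\Big)^p\leq C.
\]

Now let $u\geq0$ and $M=\sup_{B_1}u>0$. If $M\geq2C_0$, then $M\leq2\inf_{B_1}u$. Otherwise $w=u/M$ satisfies $0\leq w\leq1$ and
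\[
0\leq\dv V_w\leq Cw^q|\nabla w|^m\leq C\left(|\nabla w|^p+|\nabla w|^{p-1}+w^{p-1}\right)\quad\text{in }B_1.
\]
When $m<p-1$, the last step uses $q>p-1-m$ and Young's inequality. Parts (i) and (ii) of Lemma~\ref{class} give $\sup_{B_{1/4}}u\leq C\inf_{B_{1/4}}u$. We now rescale by \eqref{scal} and cover $B_R(x_0)$ by a bounded number of balls of radius comparable to $R$. This proves \eqref{har} and \eqref{est}.

Finally, let $\Omega=\R^N$. If $m<p$, then $\gamma<0$, and letting $R\to\infty$ in \eqref{est} shows that $u$ is constant. Let $m=p$. If $q=0$, then $u$ is bounded by \eqref{est}. If $q>0$, then \eqref{har} gives $\sup u\leq C\inf u$, so either $u\equiv0$ or $u$ lies between two positive constants. Unless $u\equiv0$, it follows that $v=u-\inf u$ is a non-negative solution of an equation satisfying \eqref{str} with $q=0$ and another $\Lambda$. Applying \eqref{har} to $v$ and letting $R\to\infty$, we get $v\equiv0$. \hfill$\square$

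\medskip
As an application, we return to the weighted equation \eqref{cc}.

\begin{corollary}[Gradient estimates near an isolated singularity]\label{cor}
Let \eqref{str} and \eqref{par} hold with $m\leq p$. Let $\sigma,\tau\in\R$ and $\ell:=q+1-\sigma-\tau$. Let $u$ be a non-negative solution of
\[
\dv\left(|x|^\sigma\A(x,u,\nabla u)\right)=|x|^{-\tau}\B(x,u,\nabla u)\quad\text{in }B_{2r_0}\setminus\{0\}.
\]
There exists $C=C(N,p,m,q,\Lambda,\sigma,\tau)$ such that, for $0<|x|\leq r_0$ and $D=B_{|x|/4}(x)$,
\[
\sup_Du\leq C\inf_Du,\qquad\frac1{|x|}\osc_Du+\left(\frac1{|D|}\int_D|\nabla u|^p\right)^{1/p}\leq C|x|^{-\ell/k}.
\]
If $\A(x,t,\xi)=|\xi|^{p-2}\xi$, then also
\begin{equation}\label{ptw}
|\nabla u(x)|\leq C\min\left\{\frac{u(x)}{|x|},\ |x|^{-\ell/k}\right\}.
\end{equation}
\end{corollary}

\begin{proof}
Let $\rho=|x|/50$. The function $v(y)=\rho^{\ell/k-1}u(x+\rho y)$ solves, in $B_{25}$, an equation satisfying \eqref{str} with a constant depending on $\Lambda,\sigma,\tau$. So the first two estimates follow from Theorem~\ref{thm1}.

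For \eqref{ptw}, the principal part for $v$ is $\dv(|x/\rho+y|^\sigma|\nabla v|^{p-2}\nabla v)$. Let $M=\sup_{B_1}v>0$. We apply Lemma~\ref{class}(iv) to
\[
w(y)=\begin{cases}v(y)/M&\text{if }M\leq1,\\M^{q/\theta}(v(y)-v(0))&\text{if }M>1,\ \theta>0,\\M^q\left(v(M^{-q}y)-v(0)\right)&\text{if }M>1,\ \theta\leq0.\end{cases}
\]
In each case, $|w|\leq C$ in $B_1$ by \eqref{osc}, and the right-hand side of the equation for $w$ is at most $C|\nabla w|^m$. Hence $|\nabla v(0)|\leq C\min\{1,M\}$. Since $M\leq Cv(0)$, we obtain \eqref{ptw}.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{s3}

Throughout this section $m>p$, so that $0<\gamma<1$ and $\theta>1$. For $K>1$, we define the open set
\[
\E_K:=\left\{(\xi,\eta)\in\R^N\times\R^N:\ \xi\cdot\eta>|\xi|^p/K,\ \ |\eta|<K|\xi|^{p-1}\right\}.
\]
It contains no pair with $\xi=0$, and it is invariant under $(\xi,\eta)\mapsto(t\xi,t^{p-1}\eta)$ for $t>0$. The main step towards Theorem~\ref{thm2} is to turn a subsolution into a solution.

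\begin{proposition}\label{fill}
Let $u_0>0$ and $V_0$ be smooth on $\R^N$, and suppose that
\begin{equation}\label{sub}
(\nabla u_0,V_0)\in\E_{K_0}\quad\text{and}\quad\dv V_0>u_0^q|\nabla u_0|^m\quad\text{in }\R^N.
\end{equation}
Then there exist a constant $K_1$ and smooth $u,V$ such that, in $\R^N$,
\[
u_0/2\leq u\leq2u_0,\qquad(\nabla u,V)\in\E_{K_1},\qquad\dv V=u^q|\nabla u|^m.
\]
\end{proposition}

\begin{proof}
In this proof $c$ and $C$ may also depend on $K_0$.

\emph{Step 1: A fine partition of unity.} Let $d:\R^N\to(0,1/10]$ have Lipschitz constant at most $1/10$. Such a function can be taken smaller than any prescribed positive number on each shell $S_n=\{n-1\leq|x|<n\}$. We use this freedom below.

Choose a maximal family of disjoint balls $B_{d_j}(x_j)$ with $d_j=d(x_j)$. The balls $B_{3d_j}(x_j)$ cover $\R^N$. The balls $B_{4d_j}(x_j)$ form a locally finite family with overlap bounded by $C(N)$, and $d$ is comparable to $d_j$ on $B_{4d_j}(x_j)$. We take a partition of unity $\chi_j\in C_c^\infty(B_{4d_j}(x_j))$ with $\chi_j\geq0$ and $\chi_j=1$ on $B_{d_j/2}(x_j)$.

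\emph{Step 2: The perturbation.} Fix $j$, and let $\xi=\nabla u_0(x_j)$, $\eta=V_0(x_j)$ and $\lambda=\xi\cdot\eta/|\xi|$. Let $T$ be a matrix whose first column is $\eta/\lambda$ and whose other columns form an orthonormal basis of $\xi^\perp$. Then
\[
\xi=|\xi|T^{-\top}e_1,\qquad\eta=\lambda Te_1,\qquad\|T\|+\|T^{-1}\|\leq C,\qquad c\leq\lambda/|\xi|^{p-1}\leq C.
\]
Let $Q=(-1,1)^N$. Fix $s_0=s_0(N,K_0)>0$ so that $s_0T\overline Q\subset B_{1/2}$. For each $n$, let $(\varphi_n,\Psi_n)$ be given by Lemma~\ref{cell} with a number $H=H_n$ to be chosen.

If $x_j\in S_n$ and $0<s\leq s_0d_j$, we set $y=T^{-1}(x-x_j)/s$. On $B_{d_j/2}(x_j)$ we define
\[
u(x)=u_0(x)+s|\xi|\varphi_n(y),\qquad V_1(x)=V_0(x)+\lambda T\Psi_n(y).
\]
Outside these balls, we let $u=u_0$ and $V_1=V_0$. Then $u$ and $V_1$ are smooth, and $\dv V_1=\dv V_0$. On $B_{d_j/2}(x_j)$, the pair $(\nabla u,V_1)$ differs by $O(d_j)$ from
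\begin{equation}\label{froz}
\left(|\xi|T^{-\top}(e_1+\nabla\varphi_n(y)),\ \lambda T(e_1+\Psi_n(y))\right),
\end{equation}
uniformly for $x_j\in S_n$.

The constant $K$ in Lemma~\ref{cell} does not depend on $H$. Hence there is $K_1>K_0$, independent of $n$, such that the pairs \eqref{froz} with $x_j\in S_n$ lie in a compact subset of $\E_{K_1}$. This compact set depends on $n$ and $H_n$, but not on $d$ or $s$. Once the $H_n$ are fixed, we can therefore take $d$ so small on each shell that, for all admissible $s$, the following hold:
\begin{enumerate}
\item[(a)] $u_0/2\leq u\leq2u_0$ in $\R^N$, and $u\geq u_0(x_j)/2$ on $B_{d_j/2}(x_j)$;
\item[(b)] $|\nabla u|\geq c|\xi|\,|e_1+\nabla\varphi_n(y)|$ on $B_{d_j/2}(x_j)$;
\item[(c)] on each bounded set, $(\nabla u,V_1)$ stays in a compact subset of $\E_{K_1}$ that is independent of $d$ and of the parameters $s$.
\end{enumerate}

\emph{Step 3: Matching the averages.} Let $h=u^q|\nabla u|^m-\dv V_0$. The integral $\int\chi_jh$ involves only the $j$th perturbation, and it is continuous in $s$. As $s\to0$, it has a negative limit by \eqref{sub}. For $s=s_0d_j$, properties (a) and (b) give
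\[
\int\chi_jh\geq d_j^N\left(cH_n\,u_0(x_j)^q|\nabla u_0(x_j)|^m-C\max_{\overline{B_{n+1}}}\dv V_0\right).
\]
We choose $H_n$, before choosing $d$, so that the bracket is positive for every possible $x_j\in S_n$. Then, for each $j$, some value of $s$ gives $\int\chi_jh=0$. We fix these values.

\emph{Step 4: Correcting the flux.} By Lemma~\ref{class}(vi), there is $W_j\in C_c^\infty(B_{4d_j}(x_j);\R^N)$ with $\dv W_j=\chi_jh$ and $|W_j|\leq Cd_j\|\chi_jh\|_\infty$. The field $V=V_1+\sum_jW_j$ is smooth and satisfies $\dv V=u^q|\nabla u|^m$. By (a) and (c), $h$ is bounded on $B_{n+1}$ by a constant independent of $d$. So $|V-V_1|\leq C_nd$ on $S_n$, with $C_n$ independent of $d$. In view of (c), we have $(\nabla u,V)\in\E_{K_1}$ everywhere, provided that $d$ is small enough on each shell.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm2} completed.} We apply Proposition~\ref{fill} to the pair given by Lemma~\ref{macro}. Then $u>0$ and $\inf u=0$, and $u$ is bounded if $u_0$ is. Let
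\[
n=\nabla u/|\nabla u|,\qquad v=V/|\nabla u|^{p-1},\qquad\nu=v\cdot n.
\]
These are smooth, and $1/K_1\leq\nu\leq|v|\leq K_1$. The matrix $A=\nu^{-1}v\otimes v+I-n\otimes n$ is symmetric, bounded and uniformly positive definite. Since $An=v$, we have $|\nabla u|^{p-2}A\nabla u=V$, which proves the first assertion.

For the second, let $t=\nu^{-1/(m-p)}$ and define $g$ by
\[
g^{-1}=t^2\nu^{-2}\,v\otimes v+t^{(2m-2)/(N-1)}(I-n\otimes n).
\]
This metric is smooth and uniformly equivalent to the Euclidean one. We have $|\nabla u|_g=t|\nabla u|$ and $\sqrt{\det g}=t^{-m}$. Hence $\sqrt{\det g}\,|\nabla u|_g^{p-2}g^{-1}\nabla u=t^{p-m}\nu^{-1}V=V$, and
\[
\Delta_{p,g}u=t^m\dv V=u^q|\nabla u|_g^m.
\]
The proof is complete. \hfill$\square$

\medskip
We turn to Theorem~\ref{thm3}. Here $\Delta_pu$ is locally bounded, so $u\in C^1$. Near a point where $\nabla u\neq0$, the equation is uniformly elliptic with continuous coefficients. There $u\in W^{2,s}$ for all $s<\infty$, and
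\begin{equation}\label{norm}
0\leq\NN u:=\Delta u+(p-2)\frac{\langle D^2u\,\nabla u,\nabla u\rangle}{|\nabla u|^2}\leq\Lambda u^q|\nabla u|^{\theta+1}\quad\text{a.e.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm3}(i)]
By scaling and covering, it is enough to show that $\sup_{B_{1/2}}u\leq C\inf_{B_1}u$ for a non-negative solution in $B_{50}$.

\emph{Step 1.} By Lemma~\ref{pow}(i), the function $U=u^{k/\theta}$ satisfies \eqref{mor} with $\mu=m$. As in \cite{DP}, Morrey's Dirichlet growth theorem gives $\osc_{B_r(x)}U\leq Cr^{(m-p)/\theta}$. Hence
\begin{equation}\label{hol}
\osc_{B_r(x)}u\leq Cr^\gamma\quad\text{for }x\in B_4,\ r\leq4.
\end{equation}
If $\sup_{B_4}u$ is large, then \eqref{hol} already gives the claim. So we assume that $u\leq C$ in $B_4$.

\emph{Step 2: For each $\eta>0$ there is $s\in(0,1)$, depending only on $\eta,N,p,m,q,\Lambda$, such that if $u\leq t$ in $B_{2r}(x_0)\subset B_4$, then $u\geq u(x_0)-\eta t$ in $B_{sr}(x_0)$.}

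Let $\eps_0$ be as in Lemma~\ref{IL}. If $\Lambda t^kr^{p-m}\leq\eps_0$, we apply that lemma to $u(x_0+r\,\cdot)/t$, using \eqref{scal}. Otherwise $r^\gamma\leq Ct$, and \eqref{hol} gives $\osc_{B_{sr}(x_0)}u\leq Cs^\gamma t$.

\emph{Step 3: Let $\beta=N/(p-1)$. If $x_0\in B_1$, $r\leq1$ and $u\geq t>0$ in $B_r(x_0)$, then $u\geq ct\,r^{\beta+\gamma}$ in $B_1$.}

Assume first that $t\leq\eps_1r^\gamma$, where $\Lambda\beta^\theta\eps_1^k=1/2$. The function $\psi=tr^\beta(|x-x_0|^{-\beta}-3^{-\beta})$ satisfies $\NN\psi\geq|\nabla\psi|/|x-x_0|$. Suppose that $\psi-u$ has a positive maximum over $\{r\leq|x-x_0|\leq3\}$. It is attained at an interior point, where $u<t$ and $\nabla u=\nabla\psi\neq0$. By \eqref{norm} and Lemma~\ref{class}(v), we have $\NN\psi\leq\Lambda t^q|\nabla\psi|^{\theta+1}$ there. Thus
\[
1\leq\Lambda t^q|\nabla\psi|^\theta|x-x_0|\leq\Lambda\beta^\theta t^kr^{p-m}\leq1/2,
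\]
a contradiction. So $u\geq\psi$ in the annulus, and $u\geq ctr^\beta$ in $B_1$. In general, we replace $t$ by $\min\{t,\eps_1r^\gamma\}$. This is at least $ctr^\gamma$, because $t\leq C$.

\emph{Step 4.} We conclude by the usual argument of Krylov and Safonov. Let $\beta'=\beta+\gamma$, and let $x_0$ maximise $(1-|x|)^{\beta'}u(x)$ over $\overline{B_1}$. We may assume that the maximum is positive. Set $d=1-|x_0|$ and $t=u(x_0)$. Then $u\leq2^{\beta'}t$ in $B_{d/2}(x_0)$. By Step 2, $u\geq t/2$ in $B_{cd}(x_0)$. Step 3 then gives
\[
\inf_{B_1}u\geq ct\,d^{\beta'}\geq c\sup_{B_{1/2}}u.
\]

If $\Omega=\R^N$, we apply \eqref{har} first to $u$ and then to $u-\inf u$, exactly as at the end of the proof of Theorem~\ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(ii)]
Let $\kappa=(m-2)/(m-1)$ and $c_*=\kappa/(3N)$. Fix $\eps\in(0,1)$ with $\eps^\kappa<c_*/2$. We define
\[
r=\sqrt{1+|x|^2},\qquad y=x/r,\qquad\rho=(1+\eps)r+x_1,\qquad u=\rho^\kappa-c_*r^\kappa.
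\]
Then $\eps r\leq\rho\leq3r$ and $|\nabla\rho|^2\leq2(1+\eps)\rho/r$. Since $N\geq3$, we also have $\Delta\rho\geq2(1+\eps)/r$. Hence
\[
\Delta\rho^\kappa\geq2\kappa^2\rho^{\kappa-1}/r\geq\tfrac23\kappa^2r^{\kappa-2},\qquad\Delta r^\kappa\leq N\kappa r^{\kappa-2}.
\]
It follows that $\frac13\kappa^2r^{\kappa-2}\leq\Delta u\leq Cr^{\kappa-2}$.

Next, $\nabla u=\kappa r^{\kappa-1}G(y)$, where
\[
G(y)=(1+\eps+y_1)^{\kappa-1}\left(e_1+(1+\eps)y\right)-c_*y.
\]
A zero of $G$ in $\overline{B_1}$ must have the form $y=se_1$. However,
\[
G(se_1)\cdot e_1=(1+\eps+s)^{\kappa-1}(1+(1+\eps)s)-c_*s
\]
is positive on $[-1,1]$. Indeed, it is at least $1/3-c_*$ for $s\geq0$, it is clearly positive for $-1/(1+\eps)\leq s<0$, and it is at least $c_*/2-\eps^\kappa$ for the remaining $s$. So $|\nabla u|$ is comparable to $r^{\kappa-1}$. Since $(\kappa-1)m=\kappa-2$, the function $b=\Delta u/|\nabla u|^m$ is smooth and lies between two positive constants.

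Finally, $|u|\leq Cr^\kappa$. Thus, for a suitable $C_1$ and all $\lambda\geq1$, the functions $u_\lambda=C_1+\lambda^{-\kappa}u(\lambda\,\cdot)$ take values in $[1,2C_1]$ on $B_1$. They satisfy $\Delta u_\lambda=b_\lambda u_\lambda^q|\nabla u_\lambda|^m$, with $b_\lambda$ between two positive constants independent of $\lambda$. But $|\nabla u_\lambda(0)|=\lambda^{1-\kappa}|\nabla u(0)|\to\infty$ as $\lambda\to\infty$.
\end{proof}

\section{Auxiliary results}\label{s4}

We first state the classical results used above. For (i)--(iii), see \cite{Tr}, \cite[Chapter 3]{HKM} and \cite[Chapter 4]{LU}; the proofs use the structure conditions only along the function $w$. Part (iv) is from \cite{To}, part (v) is Bony's maximum principle \cite{Bo,Li2}, and part (vi) follows from Bogovski\u{\i}'s formula \cite[Section III.3]{Ga}.

\begin{lemma}\label{class}
In {\rm(i)--(iii)}, let $w\in W^{1,p}(B_2)\cap L^\infty(B_2)$ have a flux $V$. The constants there depend only on $N,p,\Lambda',L$ and, in {\rm(i)}, on $s$.
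\begin{enumerate}
\item[(i)] If $\dv V\geq0$, then $\sup_{B_1}w_+\leq C(\int_{B_2}w_+^s)^{1/s}$ for every $s>0$.
\item[(ii)] If $0\leq w\leq1$ and $\dv V\leq L(|\nabla w|^p+|\nabla w|^{p-1}+w^{p-1})$, then $(\int_{B_1}w^s)^{1/s}\leq C\inf_{B_1}w$ for some $s=s(N,p)>0$.
\item[(iii)] If $|w|\leq1$ and $|\dv V|\leq L(1+|\nabla w|^p)$, then $\|w\|_{C^\alpha(B_1)}\leq C$ for some $\alpha\in(0,1)$.
\item[(iv)] Let $a\in C^1(B_1)$ with $a\geq1/L$ and $\|a\|_{C^1}\leq L$. If $w\in W^{1,p}(B_1)$, $|w|\leq L$ and $|\dv(a|\nabla w|^{p-2}\nabla w)|\leq L(1+|\nabla w|^p)$, then $w\in C^1(B_1)$ and $|\nabla w(0)|\leq C(N,p,L)$.
\item[(v)] Let $\Phi\in W^{2,s}$ near $z\in\R^n$, with $s>n$, have a local maximum at $z$. Then, for every $\eps>0$, we have $D^2\Phi\leq\eps I$ on a subset of $B_\eps(z)$ of positive measure.
\item[(vi)] If $h\in C_c^\infty(B_r)$ has integral zero, then $h=\dv W$ for some $W\in C_c^\infty(B_r;\R^N)$ with $\|W\|_\infty\leq C(N)r\|h\|_\infty$.
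\end{enumerate}
\end{lemma}

\begin{lemma}[Powers of a solution]\label{pow}
Let $u$ solve \eqref{eq}, with flux $V$. In each of the following cases, $U=u^a$ has the flux $\widetilde V=u^{(a-1)(p-1)}V$, and $\dv\widetilde V\geq c|\nabla U|^\mu$:
\begin{enumerate}
\item[(i)] $\theta>0$, $a=k/\theta$ and $\mu=m$;
\item[(ii)] $\theta\leq0$, $a\geq p/(p-1)$ is arbitrary, and $\mu=p-1+k/(k+a(1-\theta))\in(p-1,p)$.
\end{enumerate}
In {\rm(ii)}, the constants also depend on $a$.
\end{lemma}

\begin{proof}
Since $\nabla U=au^{a-1}\nabla u$, the field $\widetilde V$ is a flux for $U$. Let $b=(a-1)(p-1)$.

(i) There is nothing to prove if $q=0$. Otherwise, we test \eqref{eq} with $(u+\eps)^b\phi$, where $\phi\geq0$. We drop the non-negative term containing $V\cdot\nabla u$ and let $\eps\to0$. This gives $\dv\widetilde V\geq\Lambda^{-1}u^{b+q}|\nabla u|^m$. It remains to note that $b+q=(a-1)m$.

(ii) Here $b\geq1$, so we may test with $u^b\phi$. We obtain
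\[
\dv\widetilde V\geq c\left(u^{b+q}|\nabla u|^m+u^{b-1}|\nabla u|^p\right).
\]
On $\{u>0\}$, the right-hand side is comparable to $u^{k-a\theta}|\nabla U|^m+u^{-a}|\nabla U|^p$. The geometric mean of these two terms, with weights proportional to $a$ and $k-a\theta$, equals $|\nabla U|^\mu$. On $\{u=0\}$ we have $\nabla U=0$ a.e.
\end{proof}

The next two lemmas were used in the proof of Theorem~\ref{thm2}. Recall that $Q=(-1,1)^N$.

\begin{lemma}[Concentration of the gradient]\label{cell}
Let $m>p$. There exists $K=K(N,p,m)$ with the following property. For every $H>0$, there are $\varphi\in C_c^\infty(Q)$ and $\Psi\in C_c^\infty(Q;\R^N)$ such that
\[
\dv\Psi=0,\qquad(e_1+\nabla\varphi,\,e_1+\Psi)\in\E_K\ \text{ in }\R^N,\qquad\int_Q|e_1+\nabla\varphi|^m\geq H.
\]
\end{lemma}

\begin{proof}
Choose $L>1$ with $2^{-N-1}L^{m-p}\geq2$, and let $D={\rm diag}(L,L^{p-1},1,\dots,1)$. Take $\chi\in C_c^\infty(Q)$ equal to $1$ on $\frac12Q$, and let $\Phi$ be the time-one map of the vector field $\chi(x)(\log D)x$. Then $\Phi$ is an orientation-preserving diffeomorphism which is the identity outside a compact subset of $Q$. On the box $G=D^{-1}(\frac12Q)$ we have $\Phi(x)=Dx$. Note that $|G|=2^{-N}L^{-p}|Q|$.

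Let $x_1+\varphi^1$ be the first component of $\Phi$, and let $e_1+\Psi^1$ be the first row of the cofactor matrix of $\nabla\Phi$. Piola's identity gives $\dv\Psi^1=0$, and
\[
(e_1+\nabla\varphi^1)\cdot(e_1+\Psi^1)=\det\nabla\Phi>0.
\]
By compactness, the pair $(e_1+\nabla\varphi^1,e_1+\Psi^1)$ takes its values in some $\E_K$. On $G$ it equals $(Le_1,L^{p-1}e_1)$.

Fix finitely many disjoint cubes $z_i+s_iQ\subset G$ of total volume at least $|G|/2$. We define inductively
\[
\varphi^{j+1}=\varphi^1+L\sum_is_i\,\varphi^j\Big(\frac{\cdot-z_i}{s_i}\Big),\qquad\Psi^{j+1}=\Psi^1+L^{p-1}\sum_i\Psi^j\Big(\frac{\cdot-z_i}{s_i}\Big).
\]
On each small cube, the new pair is a rescaled copy of $\big(L(e_1+\nabla\varphi^j),L^{p-1}(e_1+\Psi^j)\big)$. So it lies in $\E_K$ with the same $K$. Moreover, $\dv\Psi^{j+1}=0$ and
\[
\int_Q|e_1+\nabla\varphi^{j+1}|^m\geq2^{-N-1}L^{m-p}\int_Q|e_1+\nabla\varphi^j|^m\geq2\int_Q|e_1+\nabla\varphi^j|^m.
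\]
We take $(\varphi,\Psi)=(\varphi^j,\Psi^j)$ with $j$ large.
\end{proof}

\begin{lemma}[A subsolution without critical points]\label{macro}
Let $p\leq N$ and $m>p$. There exist smooth $u_0>0$ and $V_0$ on $\R^N$ with $\inf u_0=0$ that satisfy \eqref{sub} for some $K_0$. If $p=2$ and $N\geq4$, then $u_0$ can be taken bounded.
\end{lemma}

\begin{proof}
Let $r=\sqrt{1+|x|^2}$, $y=x/r$ and $\rho=r+x_1>0$. Then $\nabla\rho=e_1+y\neq0$ and $D^2\rho=(I-y\otimes y)/r\geq0$. In particular,
\[
\Delta_p\rho\geq c_p|\nabla\rho|^{p-2}/r,\quad\text{where }c_p=\min\{1,p-1\}.
\]
Set $\alpha=\rho/r=1+y_1$ and $\beta=y\cdot\nabla\rho=y_1+|y|^2$. We have
\[
0<\alpha\leq|\nabla\rho|\leq2,\qquad\alpha+\beta=|\nabla\rho|^2,\qquad\alpha-\beta=r^{-2},\qquad\alpha\beta\leq\tfrac14|\nabla\rho|^4\leq|\nabla\rho|^2.
\]

Let $\delta=c_p/(4(p-1))$. Let $\zeta$ be a smooth non-decreasing function with $\zeta=0$ on $(-\infty,\delta]$ and $\zeta=1$ on $[2\delta,\infty)$. For large constants $R,E\geq1$, we define
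\begin{gather*}
w=(R^2+|x|^2)^{(\gamma-1)/2},\qquad\vartheta=r^2/(R^2+|x|^2)\in(0,1],\\
u_0=\rho w,\qquad V_0=w^{p-1}\left(|\nabla\rho|^{p-2}\nabla\rho+E\zeta(\vartheta\beta)\,y\right).
\end{gather*}
Note that $u_0\to0$ along the negative $x_1$-axis.

\emph{Ellipticity.} Since $\nabla w=-(1-\gamma)\vartheta wy/r$, we have $\nabla u_0=w(\nabla\rho-(1-\gamma)\vartheta\alpha y)$. Hence
\[
|\nabla u_0|\leq2w|\nabla\rho|,\qquad\nabla u_0\cdot\nabla\rho\geq\gamma w|\nabla\rho|^2.
\]
Where $\vartheta\beta\geq\delta$, we have $\delta\leq\beta\leq|\nabla\rho|\leq2$ and $r^2\geq\delta R^2/2$. At such points, for $R$ large,
\[
y\cdot\nabla u_0\geq w(\beta-(1-\gamma)\alpha)\geq w(\gamma\delta-r^{-2})\geq0.
\]
It follows that $V_0\cdot\nabla u_0\geq\gamma w^p|\nabla\rho|^p$ and $|V_0|\leq CEw^{p-1}|\nabla\rho|^{p-1}$ everywhere. Since $|\nabla u_0|$ is comparable to $w|\nabla\rho|$, the pair $(\nabla u_0,V_0)$ lies in some $\E_{K_0}$.

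\emph{The divergence.} First,
\[
\dv\left(w^{p-1}|\nabla\rho|^{p-2}\nabla\rho\right)\geq\frac{w^{p-1}|\nabla\rho|^{p-2}}r\left(c_p-(p-1)(1-\gamma)\vartheta\beta\right).
\]
The last factor is at least $c_p/2$ where $\vartheta\beta\leq2\delta$, and it is bounded below everywhere. Next, $x\cdot\nabla\vartheta\geq0$ and $x\cdot\nabla\beta=r^{-2}(\beta+|y|^2)$. So $x\cdot\nabla\zeta(\vartheta\beta)\geq0$. Using $p\leq N$, we get
\[
\dv\left(w^{p-1}\zeta(\vartheta\beta)y\right)\geq\frac{w^{p-1}}r\zeta(\vartheta\beta)\left(N-1-(p-1)(1-\gamma)\right)\geq\gamma(p-1)\frac{w^{p-1}}r\zeta(\vartheta\beta).
\]
Thus, for $E$ large, $\dv V_0\geq cw^{p-1}|\nabla\rho|^{p-2}/r$ in $\R^N$.

On the other hand, $w\leq r^{\gamma-1}$, $u_0\leq2r^\gamma$ and $\gamma q+(\gamma-1)\theta=-1$. Therefore
\[
u_0^q|\nabla u_0|^m\leq Cr^{\gamma q}w^m|\nabla\rho|^m\leq Cw^{p-1}|\nabla\rho|^{p-2}/r\leq C\dv V_0.
\]
Since $k>0$, the pair $(\eps u_0,\eps^{p-1}V_0)$ satisfies \eqref{sub} for small $\eps>0$.

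If $p=2$ and $N\geq4$, we take instead $u_0=1-(1+\rho)^{-1/4}$ and $V_0=\nabla u_0$. From $\Delta\rho\geq3/r$ and $|\nabla\rho|^2\leq2\rho/r$, we find that
\[
\Delta u_0\geq\frac{(1+\rho)^{-5/4}}{8r}>|\nabla u_0|^2\geq u_0^q|\nabla u_0|^m.\qedhere
\]
\end{proof}

Our last lemma uses the doubling method of Ishii and Lions \cite{IL}.

\begin{lemma}\label{IL}
Let $m>p$ and $\kappa=(m-p)/\theta\in(0,1)$. There exist $\eps_0,L>0$, depending only on $N,p,m$, with the following property. If $v\in C^1(B_2)$, $0\leq v\leq1$ and $0\leq\Delta_pv\leq\eps_0|\nabla v|^m$ in $B_2$, then $v(0)-v(y)\leq L|y|^\kappa$ for $|y|\leq1$.
\end{lemma}

\begin{proof}
Suppose not. Then
\[
\Phi(x,y)=v(x)-v(y)-L|x-y|^\kappa-|x|^2
\]
has a positive maximum over $\overline{B_1}\times\overline{B_{3/2}}$, attained at some $(x,y)$. We have $|x|<1$ and $0<\rho:=|x-y|\leq L^{-1/\kappa}$. So $(x,y)$ is an interior point when $L$ is large. Let $e=(x-y)/\rho$ and $Z=L\kappa\rho^{\kappa-1}\geq\kappa L^{1/\kappa}$. Then $\nabla v(y)=Ze$ and $\nabla v(x)=Ze+2x$. Both are non-zero for large $L$, so $\Phi\in W^{2,s}$ near $(x,y)$ for every $s<\infty$.

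By Lemma~\ref{class}(v), there are points $(x',y')\to(x,y)$ at which $D^2\Phi\leq o(1)I$, and such that $0\leq\NN v\leq\eps_0|\nabla v|^{\theta+1}$ holds at both $x'$ and $y'$. For unit vectors $\eta,\zeta$, this gives
\begin{equation}\label{hess}
v_{\eta\eta}(x')-v_{\zeta\zeta}(y')\leq\frac Z\rho\left(|\eta-\zeta|^2-(2-\kappa)\big((\eta-\zeta)\cdot e\big)^2\right)+2+o(1).
\end{equation}

Let $\eta_1$ and $\zeta_1$ be the directions of $\nabla v(x')$ and $\nabla v(y')$. Both are within $C/Z$ of $e$. We complete them to orthonormal bases $(\eta_i)$ and $(\zeta_i)$ with $|\eta_i-\zeta_i|\leq C/Z$. We apply \eqref{hess} to $(\eta_1,-\zeta_1)$ with weight $p-1$, and to $(\eta_i,\zeta_i)$ for $i\geq2$. Adding the results, we obtain
\[
-\eps_0(2Z)^{\theta+1}\leq\NN v(x')-\NN v(y')\leq\frac Z\rho\left(-4(p-1)(1-\kappa)+\frac CZ\right)+C\leq-\frac{cZ}\rho,
\]
once $L$ is fixed large enough. Since $(1-\kappa)\theta=1$, we have $Z^\theta\rho=(L\kappa)^\theta$. Hence $c\leq\eps_02^{\theta+1}(L\kappa)^\theta$, which is false for small $\eps_0$.
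\end{proof}

\begin{thebibliography}{99}

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'{\i}a-Huidobro and L. V\'eron, \emph{Local and global properties of solutions of quasilinear Hamilton--Jacobi equations}, J. Funct. Anal. 267 (2014), 3294--3331.

\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris S\'er. A 265 (1967), 333--336.

\bibitem{CLP} I. Capuzzo Dolcetta, F. Leoni and A. Porretta, \emph{H\"older estimates for degenerate elliptic equations with coercive Hamiltonians}, Trans. Amer. Math. Soc. 362 (2010), 4511--4536.

\bibitem{CC} J. Ching and F. C. C\^{\i}rstea, \emph{Gradient estimates for nonlinear elliptic equations with a gradient-dependent nonlinearity}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020), 1361--1376.

\bibitem{CV} M. Cirant and G. Verzini, \emph{Local H\"older and maximal regularity of solutions of elliptic equations with superquadratic gradient terms}, Adv. Math. 409 (2022), 108700.

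\bibitem{DP} A. Dall'Aglio and A. Porretta, \emph{Local and global regularity of weak solutions of elliptic equations with superquadratic Hamiltonian}, Trans. Amer. Math. Soc. 367 (2015), 3017--3039.

\bibitem{Fa} D. Faraco, \emph{Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 889--909.

\bibitem{FS} A. Farina and J. Serrin, \emph{Entire solutions of completely coercive quasilinear elliptic equations, II}, J. Differential Equations 250 (2011), 4409--4436.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

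\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{Li2} P.-L. Lions, \emph{A remark on Bony maximum principle}, Proc. Amer. Math. Soc. 88 (1983), 503--508.

\bibitem{Li} P.-L. Lions, \emph{Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre}, J. Analyse Math. 45 (1985), 234--254.

\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and the absence of solutions of nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001), 1--362.

\bibitem{Ng} P.-T. Nguyen, \emph{Isolated singularities of positive solutions of elliptic equations with weighted gradient term}, Anal. PDE 9 (2016), 1671--1692.

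\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Tr} N. S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.

\end{thebibliography}

\end{document}
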